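# Type II blow-up on a shrinking sphere: a short proof and a corrected rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Pino, Lai, Musso, Wei and Zhou stated that for $5\le n\le7$ the equation $u_t=\Delta u+u^3$ has a solution that concentrates along a shrinking $(n-4)$-sphere, with transverse width $\lambda(t)\sim\kappa(T-t)|\log(T-t)|^{-2}$. We give a short construction of this blow-up for every $n\ge5$. The exponent of the logarithm is not $2$ but $1+\frac45\Theta$, where $\Theta$ is the Gaussian density of the sphere. We also prove that the profile forces this exponent, so the printed rate has to be corrected.

## 1. Introduction

Let $n\ge5$ and $k=n-4$. Write $x=(x',z)\in\mathbb R^{k+1}\times\mathbb R^3$ and $r=|x'|$. A function is *symmetric* if it depends on $x$ only through $(r,z)$. We study
$$u_t=\Delta u+u^3. \tag{1.1}$$
The bubble $U(Y)=\alpha/(1+|Y|^2)$, with $\alpha=2\sqrt2$, solves $\Delta U+U^3=0$ in $\mathbb R^4$. For $\xi=(\xi_r,\xi_z)$ put
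$$U_{\lambda,\xi}(x)=\lambda^{-1}U\big(((r,z)-\xi)/\lambda\big).$$
We consider solutions close to $U_{\lambda(t),\xi(t)}$, where, as $t\uparrow T$,
$$\lambda(t)\sim\kappa\frac{T-t}{|\log(T-t)|^{\sigma}},\qquad \xi_r(t)\sim\sqrt{2k(T-t)},\qquad \xi_z(t)\to z_0 . \tag{1.2}$$

### Previous results

In $\mathbb R^4$, blow-up at a point with $\sigma=2$ was predicted by Filippas, Herrero and Velázquez [3] and constructed by Schweyer [4]; see also [5]. Del Pino, Musso and Wei [6] constructed type II blow-up on a fixed circle for another supercritical power.

Blow-up on a shrinking sphere is due to del Pino, Lai, Musso, Wei and Zhou [1, Theorem 1.1]. They state (1.2) with $\sigma=2$, for $5\le n\le7$, on $\mathbb R^n$ or a bounded symmetric domain. A recent preprint of del Pino, Musso, Wei and Zhou [2] states it for all $n\ge5$ with $\sigma=n/(n-2)$, and describes the solution as positive. Both arguments use inner–outer gluing. This involves a mode-by-mode inner linear theory, a second gluing inside the first, weighted heat kernel estimates, and a nonlocal equation for $\lambda$.

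### Results

The Gaussian density of the shrinking $k$-sphere (see [11]) is
$$\Theta=(4\pi)^{-k/2}|S^k|(2k)^{k/2}e^{-k/2}=\frac{2\sqrt\pi}{\Gamma(\frac{k+1}2)}\Big(\frac k{2e}\Big)^{k/2}.$$
Define
$$\sigma_n=1+\tfrac45\Theta .$$
The classical bound $\Gamma(x+\frac12)<\sqrt{2\pi}(x/e)^x$ gives $\Theta>\sqrt2$, so $\sigma_n>2$. Numerically, $\sigma_5\approx2.216$, $\sigma_6\approx2.177$ and $\sigma_7\approx2.162$.

**Theorem A (existence).** *Let $n\ge5$. Let $\Omega$ be $\mathbb R^n$ or a smooth bounded domain invariant under rotations of $x'$, and let $(0,z_0)\in\Omega$. For every sufficiently small $T>0$ there is a symmetric $u_0\in C_c^\infty(\Omega)$ such that the solution of (1.1) with initial value $u_0$ and zero boundary values exists on $[0,T)$ and satisfies*
$$|u-U_{\lambda,\xi}|\le C|\log(T-t)|^{2-\sigma_n}\,U_{\lambda,\xi}+C\quad\text{in }\Omega\times[0,T). \tag{1.3}$$
*The parameters satisfy (1.2) with $\sigma=\sigma_n$ and some $\kappa>0$. If $\Omega$ is even in each $z_i$ and $z_0=0$, then $u$ can be taken even in each $z_i$, with $\xi_z\equiv0$.*

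**Theorem B (the exponent is forced).** *Let $u$ be a symmetric classical solution of (1.1) in $\mathcal O\times(0,T)$, where $\mathcal O$ is a ball centred at $(0,z_0)$. Suppose that (1.2) holds for some $\kappa>0$ and $\sigma\in\mathbb R$, and that*
$$u=(1+o(1))\,U_{\lambda,\xi}+o\big((T-t)^{-1/2}\big)\quad\text{uniformly in }\mathcal O\text{ as }t\uparrow T. \tag{1.4}$$
*Then $\sigma=\sigma_n$, and $u(\cdot,t)$ takes negative values for all $t$ near $T$.*

Theorem A contains every assertion of [1, Theorem 1.1] except the value $\sigma=2$, and it removes the restriction $n\le7$. As in [1], the sphere collapses to a point of $\Omega$.

**The value $\sigma=2$ is not proved here, because by Theorem B it is false.** In saying this we read the profile statement of [1] as (1.4). That is weaker than the literal uniform statement $u=(1+o(1))U_{\lambda,\xi}$, and it follows from the remainder bounds claimed in [1]. With the same reading, Theorem B also excludes the exponent $n/(n-2)$ and the positivity stated in [2]. We make no claim about solutions that resemble the bubble only in its core.

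The discrepancy with [1] can be traced. Its scaling law is derived with the four-dimensional heat kernel, which does not see $\Theta$. Also, Section 8.2 of [1] notes that the drift $\frac kr\partial_r$ produces an error of the same order as the leading one, and omits the details. That error accounts for the factor $\frac45$.

### Method

We use the Giga–Kohn variables [7], with time $s=-\log(T-t)$. Let $\mu$ be the rescaled width of the bubble and $a$ the Gaussian mean of the rescaled solution. Tracking $a$ replaces the nonlocal equation by two ODEs, which to leading order are
$$a'=-\frac a2+\frac{\Theta}{\sqrt2}\,\mu,\qquad \frac s2\Big(\mu'-\frac34\mu\Big)=\frac a{\sqrt2}.$$
The ansatz is a cut-off bubble plus the constant $a$, with no further correction. One elliptic estimate (Lemma 1) replaces the inner linear theory. One energy inequality (Lemma 2) replaces the outer linear theory. Six parameters in the initial data are then chosen by the Poincaré–Miranda theorem.

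Modulation with energy estimates and topological shooting is a standard scheme; see [4, 8, 13]. Lemma 2 is in the spirit of Łojasiewicz inequalities near bubbles [9], and Lemma 1 uses an Agmon-type weight. No lemma of [1] or [2] is used. Apart from textbook inequalities and parabolic theory [12], the only input is the classical spectral information recalled next.

## 2. Set-up

### 2.1. The linearized operator

Write $(\cdot,\cdot)$ and $|\cdot|_2$ for the inner product and norm of $L^2(\mathbb R^4)$, and let $L=\Delta+3U^2$. We use the following classical facts (see [10]).

The kernel of $L$ in $\dot H^1(\mathbb R^4)$ is spanned by
$$Z_0=-U-Y\cdot\nabla U,\qquad Z_j=-\partial_jU\quad(1\le j\le4).$$
The operator $L$ has exactly one positive eigenvalue $\nu$, and it is simple. The corresponding ground state $Z_5$, normalized by $|Z_5|_2=1$, is radial and decays exponentially with its derivatives.

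The functions $1,Z_0,\dots,Z_5$ are analytic and linearly independent. So we can fix $\psi_0,\dots,\psi_4\in C_c^\infty(B_1)$ with
$$(\psi_i,1)=0,\qquad(\psi_i,Z_j)=\delta_{ij}\qquad(0\le i\le4,\ 0\le j\le5).$$
By symmetrizing, we give $\psi_i$ the parity of $Z_i$ in each variable.

There are $c,C>0$ such that every $\phi\in\dot H^1$ with $(\phi,\psi_i)=0$ for all $i$ satisfies
$$|\nabla\phi|_2\le C|L\phi|_{\dot H^{-1}}, \tag{2.1}$$
$$3|U\phi|_2^2\le(1-2c)|\nabla\phi|_2^2+C(\phi,Z_5)^2. \tag{2.2}$$
Indeed, $\phi\mapsto U\phi$ is compact from $\dot H^1$ to $L^2$, and $-L\ge0$ on $Z_5^\perp$. If either inequality failed, a normalized sequence would therefore converge weakly to a nonzero element of $\ker L$ orthogonal to all $\psi_i$. There is no such element.

Integration by parts gives
$$3\int U^2Z_0=\int U^3=4\pi^2\alpha .$$

### 2.2. Self-similar variables

Translate so that $z_0=0$. Fix a radial cut-off $0\le\omega\le1$, equal to $1$ near $0$ and compactly supported in $\Omega$ (or $\mathcal O$). Put
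$$w(y,s)=e^{-s/2}(\omega u)(e^{-s/2}y,\,T-e^{-s}).$$
Then $w(\cdot,s)\in C_c^\infty(\mathbb R^n)$, and
$$w_s=-Hw+w^3+f,\qquad H=-\Delta_y+\tfrac12y\cdot\nabla+\tfrac12, \tag{2.3}$$
where $f=e^{-3s/2}\big[(\omega-\omega^3)u^3-2\nabla\omega\cdot\nabla u-u\Delta\omega\big]$.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the probability measure $(4\pi)^{-n/2}e^{-|y|^2/4}dy$. Set
$$\|\phi\|_*^2=\langle H\phi,\phi\rangle=\|\nabla\phi\|^2+\tfrac12\|\phi\|^2 .$$

In both proofs, $|u|\le(T-t)^{-1/2}$ near the closure of $\{0<\omega<1\}$. In Section 4 the initial data are also bounded in $C^2$ there. Interior gradient estimates then give $|f|\le C$. Since $f$ is supported in $|y|\ge ce^{s/2}$, we have $\|f\|\le e^{-s}$ for large $s$.

We regard symmetric functions as functions of $X=(|y'|,y_{n-2},y_{n-1},y_n)$. The Gaussian measure becomes $m\,dX$, with
$$m(X)=(4\pi)^{-n/2}|S^k|X_1^ke^{-|X|^2/4}.$$
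From now on $\Delta$ is the Laplacian of $\mathbb R^4$, so that
$$-H=\Delta+b\cdot\nabla-\tfrac12,\qquad b=\nabla\log m .$$
The weight $m$ has its unique maximum at $p=(\sqrt{2k},0,0,0)$, and
$$m(p)=\frac\Theta{16\pi^2},\qquad b(p)=0,\qquad \nabla b(p)=-\operatorname{diag}(1,\tfrac12,\tfrac12,\tfrac12). \tag{2.4}$$
Let $\mathcal B=\{|X-p|<1\}$. On the larger ball $|X-p|\le\frac54$ we have $m\asymp1$, $b$ is smooth, and $f=0$ for large $s$.

### 2.3. The decomposition

For small $\mu>0$ and $\zeta\in\mathbb R^4$ put
$$\rho=|X-p-\zeta|,\qquad d=(\mu^2+\rho^2)^{1/2},\qquad V=\alpha\mu d^{-2},\qquad W=\chi V .$$
Here $\chi=\chi(\rho)$ is a fixed cut-off, equal to $1$ for $\rho\le\frac14$ and to $0$ for $\rho\ge\frac12$. Write
$$\phi^\sharp(X)=\mu^{-2}\phi\big((X-p-\zeta)/\mu\big),\qquad\Psi_j=\chi Z_j^\sharp .$$
Thus $\partial_\mu V=Z_0^\sharp$ and $\partial_{\zeta_j}V=Z_j^\sharp$.

We decompose $w$ as
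$$w=W+a+\varepsilon,\qquad a(s)=\langle w,1\rangle,\qquad(\varepsilon,\psi_i^\sharp)=0\quad(0\le i\le4), \tag{2.5}$$
and set
$$h=a+\varepsilon,\qquad v=w_s+\tfrac12a,\qquad D=\|v\| .$$

Fix $\kappa>0$ and $\sigma\in\mathbb R$, and let $\mu_*(s)=\kappa e^{-s/2}s^{-\sigma}$. Until the end of Section 3 we assume that $s\ge s_0$ and
$$\frac12<\frac\mu{\mu_*}<2,\qquad|\zeta|<\eta,\qquad|a|<\mu^{3/4},\qquad\sup\frac{|\varepsilon|}{1+V}<\eta. \tag{R}$$
The constant $\eta$ is chosen small, and then $s_0$ large. Implicit constants do not depend on $\eta$, $s_0$ or $s$. Note that $\log(1/\mu)=s/2+O(\log s)$.

The orthogonality conditions in (2.5) read $(w-W,\psi_i^\sharp)=0$. Their Jacobian in $(\mu,\zeta)$ is $-I+O(\eta)$. By the implicit function theorem they determine $(\mu,\zeta)$ locally as $C^1$ functions of $w$. Since $(w_s,\psi_i^\sharp)=(v,\psi_i^\sharp)$,
$$|\mu'|+|\zeta'|\lesssim D. \tag{2.6}$$

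The integral $\int_{\mathcal B}d^{-j}$ is $O(1)$ for $j<4$, $O(s)$ for $j=4$, and $O(\mu^{4-j})$ for $j>4$. Hardy's inequality $|\phi/\rho|_2\le|\nabla\phi|_2$ gives, for symmetric $\phi$,
$$\|V\phi\|\lesssim\|\phi/d\|\lesssim\|\phi\|_*,\qquad\langle d^{-3},|\phi|\rangle\lesssim\sqrt s\,\|\phi\|_*. \tag{2.7}$$
We have $\langle\varepsilon,1\rangle=-\langle W,1\rangle=O(\mu)$. So the Gaussian Poincaré inequality $\|\phi\|^2\le2\|\nabla\phi\|^2+\langle\phi,1\rangle^2$ gives
$$\|\varepsilon\|\le\|\varepsilon\|_*+C\mu. \tag{2.8}$$

Equation (2.3) becomes
$$v=-H\varepsilon+3W^2(a+\varepsilon)+F+N+f, \tag{2.9}$$
where $F=-HW+W^3$ and $N=3Wh^2+h^3$. Since $\Delta V+V^3=0$,
$$F=\chi\big(b\cdot\nabla V-\tfrac12V\big)+O(\mu)\mathbf 1_{\mathcal B},\qquad|F|\lesssim(|\zeta|+d)\,\mu d^{-3}\mathbf 1_{\mathcal B}. \tag{2.10}$$
By (R),
$$|N|\lesssim(1+V)(a^2+\varepsilon^2)\lesssim(1+V)\mu^{3/2}+\eta(1+V^2)|\varepsilon|. \tag{2.11}$$

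## 3. Three estimates

The first lemma bounds $\varepsilon$ by the dissipation $D$, with a gain of a power of $\mu$ near the bubble.

**Lemma 1.** *There is $\delta\in(0,\frac14)$ such that*
$$\|V\varepsilon\|\lesssim\mu+\mu^\delta D,\qquad\|\varepsilon\|_*^2\le\tfrac{11}{10}D^2+C\mu^2s .$$

*Proof.* Let $\tilde\varepsilon=\chi\varepsilon$. By (2.9)–(2.11),
$$|(\Delta+3V^2)\tilde\varepsilon|\lesssim\eta V^2|\tilde\varepsilon|+\big(|v|+|\varepsilon|+|\nabla\varepsilon|+\mu d^{-3}\big)\mathbf 1_{\mathcal B}.$$
Put $\varphi=\min\{1,(\mu/\rho)^\delta\}$ and $\phi=\varphi\tilde\varepsilon$. Since $\phi=\varepsilon$ for $\rho\le\mu$, we still have $(\phi,\psi_i^\sharp)=0$. Moreover,
$$(\Delta+3V^2)\phi=\varphi(\Delta+3V^2)\tilde\varepsilon+\nabla\varphi\cdot\nabla\tilde\varepsilon+\operatorname{div}(\tilde\varepsilon\nabla\varphi).$$

We estimate this in $\dot H^{-1}$, using Hardy's inequality and its dual form $|G|_{\dot H^{-1}}\le|\rho G|_2$. Since $|\nabla\varphi|\le\delta\varphi/\rho$,
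$$|\tilde\varepsilon\nabla\varphi|_2\le\delta|\nabla\phi|_2,\qquad|\rho\nabla\varphi\cdot\nabla\tilde\varepsilon|_2\le\delta|\varphi\nabla\tilde\varepsilon|_2\le2\delta|\nabla\phi|_2 .$$
Also $|\rho V^2\phi|_2\lesssim|\nabla\phi|_2$ and $\rho\varphi\le\mu^\delta d^{1-\delta}$. The scale-invariant estimate (2.1) now gives
$$|\nabla\phi|_2\le C(\delta+\eta)|\nabla\phi|_2+C\mu^\delta(D+\|\varepsilon\|_*)+C_\delta\mu,$$
with $C$ independent of $\delta$. Fix $\delta$ small and absorb the first term. Because $\rho V\lesssim\varphi$ and $(1-\chi)V\lesssim\mu$, we obtain
$$\|V\varepsilon\|\lesssim\mu+\mu^\delta(D+\|\varepsilon\|_*). \tag{3.1}$$

Next pair (2.9) with $\varepsilon$. By (2.7), (2.8), (2.10) and (2.11),
$$\|\varepsilon\|_*^2\le D(\|\varepsilon\|_*+C\mu)+C\mu\sqrt s\,\|\varepsilon\|_*+C\|V\varepsilon\|^2+C\eta\|\varepsilon\|_*^2 .$$
Inserting (3.1) and using Young's inequality gives the second claim. The first then follows from (3.1). ∎

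Define
$$E(w)=\tfrac12\|w\|_*^2-\tfrac14\langle w^4,1\rangle,\qquad E_0=\tfrac14\int U^4,\qquad\mathcal E=E(w)-E_0m(p)-\tfrac14a^2,$$
and
$$M=a'+\tfrac12a=\langle v,1\rangle,\qquad S=\mu^2s+\mu|a|,\qquad\beta=\mu^{-1}(\varepsilon,\Psi_5).$$

**Lemma 2.** *We have*
$$M=\tfrac{\Theta}{\sqrt2}\mu+O\big(\mu|\zeta|+\mu^{3/2}+\|\varepsilon\|_*^2\big), \tag{3.2}$$
$$c\|\varepsilon\|_*^2-C(|\zeta|^2+\beta^2+S)\le\mathcal E\le\tfrac6{11}\|\varepsilon\|_*^2+CS, \tag{3.3}$$
$$\mathcal E'\le-\tfrac9{10}D^2+CS,\qquad\mathcal E'\le-\tfrac32\mathcal E+CS. \tag{3.4}$$

*Proof.* Averaging (2.3) gives $M=\langle W^3+3W^2h+N+f,1\rangle$. Here
$$\langle W^3,1\rangle=4\pi^2\alpha\,m(p+\zeta)\mu+O(\mu^2),\qquad4\pi^2\alpha\,m(p)=\Theta/\sqrt2 .$$
The other terms are $O(\mu^{3/2}+\|\varepsilon\|_*^2)$ by (2.7) and (2.11). This proves (3.2).

For (3.3), note that $\frac12|\nabla W|^2-\frac14W^4$ is radial about $p+\zeta$, is $O(\mu^2d^{-6})$, and has integral $E_0+O(\mu^2)$. Expand $m$ at $p+\zeta$. The linear term integrates to zero, so
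$$E(W)=E_0m(p+\zeta)+O(\mu^2s).$$
Next,
$$E(w)=E(W)-\langle F,h\rangle+\tfrac12\|h\|_*^2-\tfrac32\|Wh\|^2-\langle Wh^3+\tfrac14h^4,1\rangle .$$
We have $\frac12\|h\|_*^2=\frac12\|\varepsilon\|_*^2+\frac14a^2+O(\mu|a|)$. The last integrand is $O\big((1+V)|a|^3+\eta(1+V^2)\varepsilon^2\big)$. Hence
$$\begin{aligned}\mathcal E={}&E_0\big(m(p+\zeta)-m(p)\big)+\tfrac12\|\varepsilon\|_*^2-\tfrac32\|W\varepsilon\|^2\\&+O\big(\eta\|\varepsilon\|_*^2+\mu\sqrt s\,\|\varepsilon\|_*+S\big).\end{aligned}$$
The first term lies between $-C|\zeta|^2$ and $0$. This gives the upper bound in (3.3).

The lower bound follows once we know that, for small $\mu$,
$$3\|W\varepsilon\|^2\le(1-c)\|\varepsilon\|_*^2+Cm(p)\beta^2,$$
with $c,C$ as in (2.2). Suppose this fails along a sequence with $\mu\to0$, normalized by $\|\varepsilon\|_*=1$. The functions
$$Y\mapsto m(p+\zeta)^{1/2}\mu\,(\chi\varepsilon)(p+\zeta+\mu Y)$$
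are bounded in $\dot H^1$. Pass to a weak limit $\phi$. It is orthogonal to the $\psi_i$, and lower semicontinuity on each ball gives $|\nabla\phi|_2\le1$. By compactness, $\|W\varepsilon\|\to|U\phi|_2$ and $m(p+\zeta)\beta^2\to(\phi,Z_5)^2$. This contradicts (2.2).

Finally, $\frac d{ds}E(w)=-\|w_s\|^2+\langle f,w_s\rangle$. Substituting $w_s=v-\frac12a$ gives the identity
$$\mathcal E'=-D^2+\tfrac12aM+\langle f,v-\tfrac12a\rangle .$$
By (3.2) and Lemma 1, $|M|\lesssim\mu+D^2$, which yields the first inequality in (3.4). The second follows because $\mathcal E\le\frac35D^2+CS$, by (3.3) and Lemma 1. ∎

To state the equations for the parameters, put $c_*=5/(4\sqrt2)$, $c_0=|Z_1|_2^2$, and
$$A=-\frac a{c_*s\mu_*},\qquad B=\frac\mu{\mu_*}.$$
The errors are measured by
$$g=\mu^{2\delta-2}D^2,\qquad\mathfrak e=\big(s^{-1/2}+|\zeta|\big)\Big(1+\frac{\|\varepsilon\|_*}{\mu\sqrt s}\Big),$$
$$R=\mu+\mu^{-1}\|V\varepsilon\|^2+\|\varepsilon\|_*^2+\sqrt s\,D\,(\|\varepsilon\|_*+\mu).$$
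Lemma 1 gives $R\lesssim\mu+\mu g$.

**Lemma 3.** *There is a $C^1$ function $P=B+O(\mathfrak e)$ such that*
$$A'=\frac{(\sigma-1)A-\frac45\Theta B}s+O\Big(\frac{|\zeta|}s+\mu^{1/2}+g\Big), \tag{3.5}$$
$$P'=\tfrac54(B-A)+O(\mathfrak e+g), \tag{3.6}$$
$$\big[\zeta_j+c_0^{-1}(\varepsilon,\Psi_j)\big]'=-b_j(p+\zeta)+O(R+|\zeta|^2)\qquad(1\le j\le4), \tag{3.7}$$
$$(\varepsilon,\Psi_5)'=\nu\mu^{-2}(\varepsilon,\Psi_5)+O(R+|\zeta|+|a|). \tag{3.8}$$

*Proof.* We have $A'=(\sigma-1)A/s-M/(c_*s\mu_*)$. So (3.5) follows from (3.2) and Lemma 1.

For the other equations, test $\varepsilon_s+W_s=v-M$ against $\Psi_j$ in the flat inner product, and insert (2.9). The test functions satisfy
$$|\Psi_0|\lesssim d^{-2},\qquad|\Psi_j|\lesssim\mu d^{-3}\ \ (j\ge1),\qquad|\partial_s\Psi_j|\lesssim Dd^{-3}\ \ (j\ge0),$$
where the last bound uses (2.6). By (2.7), (2.11) and (3.2), the terms $(\varepsilon,\partial_s\Psi_j)$, $(N,\Psi_j)$ and $M(1,\Psi_j)$ are all $O(R)$.

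Up to a cut-off error, $(\Delta+3W^2)\Psi_j$ equals $\delta_{j5}\nu\mu^{-2}\Psi_5$. That error is $O(1)$ for $j=0$ and $O(\mu)$ for $j\ge1$. Therefore
$$(\varepsilon,\Psi_j)'+(W_s,\Psi_j)=(F+3aW^2,\Psi_j)+\delta_{j5}\nu\mu^{-2}(\varepsilon,\Psi_5)+I_j+O(R), \tag{3.9}$$
where $I_j$ collects the cut-off error and $(b\cdot\nabla\varepsilon-\frac12\varepsilon,\Psi_j)$. Since $|b|\lesssim|\zeta|+d$ on $\mathcal B$,
$$|I_0|\lesssim(1+|\zeta|\sqrt s)\|\varepsilon\|_*,\qquad|I_j|\lesssim(\mu\sqrt s+|\zeta|)\|\varepsilon\|_*\lesssim R+|\zeta|^2\quad(j\ge1).$$
It remains to evaluate the explicit terms in (3.9).

*Case $j=5$.* By parity and $(Z_0,Z_5)=0$, we have $(W_s,\Psi_5)=O(\mu D)$. Also $(F,\Psi_5)=O(|\zeta|+\mu)$ and $(W^2,\Psi_5)=O(1)$. This gives (3.8).

*Case $1\le j\le4$.* By parity, $(W_s,\Psi_j)=(c_0+O(\mu^2))\zeta_j'$ and $(W^2,\Psi_j)=0$. Since $F=\chi\,b(p+\zeta)\cdot\nabla V+O(\mu d^{-2})$,
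$$(F,\Psi_j)=-c_0b_j(p+\zeta)+O(\mu).$$
This gives (3.7).

*Case $j=0$.* Here $Z_0^\sharp=\alpha(\rho^2-\mu^2)d^{-4}$ and $\alpha^2|S^3|=16\pi^2$. Hence both $|\Psi_0|_2^2$ and $\mu^{-1}(W,\Psi_0)$ equal $16\pi^2\log(1/\mu)+O(1)$, and they depend only on $\mu$. By parity,
$$(W_s,\Psi_0)=\frac d{ds}J(\mu),\qquad J(\mu):=\int_0^\mu|\Psi_0|_2^2\,d\mu=8\pi^2\mu s+O(\mu\log s).$$

Expand $b$ at $p+\zeta$, and use $\operatorname{div}b(p)=-\frac52$ and $\rho\,\partial_\rho V=-2V+O(\mu^3d^{-4})$. The mean of $b\cdot\nabla V$ over a sphere centred at $p+\zeta$ is
$$\tfrac14\operatorname{div}b(p+\zeta)\,\rho\,\partial_\rho V+O(\mu/d)=\big(\tfrac54+O(|\zeta|)\big)V+O(\mu^3d^{-4}+\mu/d).$$
By (2.10),
$$(F,\Psi_0)=\tfrac34\cdot8\pi^2\mu s+O(|\zeta|\mu s+\mu\log s).$$
Also $3(W^2,\Psi_0)=4\pi^2\alpha+O(\mu^2)$. Now define
$$P=\frac{J(\mu)+(\varepsilon,\Psi_0)}{8\pi^2s\mu_*}.$$
Since $|(\varepsilon,\Psi_0)|\lesssim\|\varepsilon\|_*$, we have $P=B+O(\mathfrak e)$. Equation (3.9) becomes
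$$P'=\Big(\frac12+\frac{\sigma-1}s\Big)P+\frac34B-\frac{\alpha c_*}2A+O(\mathfrak e+g).$$
As $\alpha c_*/2=\frac54$, this is (3.6). ∎

## 4. Proof of Theorem A

Take $\sigma=\sigma_n$, $\mu_*=e^{-s/2}s^{-\sigma}$ and $s_0=-\log T$. In Steps 1–4, $o(1)$ denotes a quantity that tends to $0$ as $s_0\to\infty$, uniformly in all other variables.

The six unstable coordinates are
$$q_0=s^{1/4}(B-A),\qquad q_j=\frac{\zeta_j}{\mu_*\sqrt s}\ \ (1\le j\le4),\qquad q_5=\frac{(\varepsilon,\Psi_5)}{\mu_*^2}.$$

**Step 1: initial data.** Let $\tau\in K=[-2,2]^6$. At $s=s_0$ set
$$\mu=\mu_*(1+\tau_0s_0^{-1/4}),\qquad\zeta_j=\tau_j\mu_*\sqrt{s_0},$$
$$u_0(x)=T^{-1/2}\Big[(W+\tau_5\mu_*^2\Psi_5)(x/\sqrt T)-c_*s_0\mu_*\,\omega(x)\Big].$$
The orthogonality conditions hold because $\psi_i$ is orthogonal to $1$ and $Z_5$. At $s_0$ we have $a=-c_*s_0\mu_*+O(\mu)$, and
$$A=1+O(1/s_0),\qquad q=\tau+o(1),\qquad\|\varepsilon\|_*\lesssim\mu,\qquad|\varepsilon|\le o(1)(1+V).$$

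Call the set where $X\in\mathcal B$ the *tube*. Let $[s_0,s_1)$, with $s_1=s_1(\tau)$, be the maximal interval on which $u$ and the decomposition (2.5) exist, (R) holds, and
$$|A|<2,\qquad\sup_{\text{outside the tube}}|u|<2,\qquad\max_j|q_j|<3. \tag{4.1}$$
These conditions hold at $s_0$, so $s_1>s_0$. Steps 2 and 3 improve all of them except the last.

**Step 2: energy bounds.** On $[s_0,s_1)$, (4.1) gives $S+|\zeta|^2+\beta^2\lesssim\mu_*^2s$. By (3.3), $\mathcal E\le C\mu_*^2s$ at $s_0$. The logarithmic derivative of $\mu_*^2s$ is $-1+o(1)$, so the second inequality in (3.4) gives $\mathcal E\le C\mu_*^2s$ throughout.

The lower bound in (3.3) and the first inequality in (3.4) now give
$$\|\varepsilon\|_*\lesssim\mu\sqrt s,\qquad\int_s^{\min(s+1,s_1)}D^2\lesssim\mu_*^2(s)\,s. \tag{4.2}$$
Consequently,
$$\mathfrak e\lesssim s^{-1/2},\qquad\int_{s_0}^{s_1}s^{1/4}g\,ds=o(1),\qquad R\lesssim\mu s(1+D^2). \tag{4.3}$$
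Since $\sigma-1=\frac45\Theta$ and $|B-A|<3s^{-1/4}$, equation (3.5) yields
$$|A'|\lesssim s^{-5/4}+g. \tag{4.4}$$
Thus $A=1+o(1)$ and $B=1+o(1)$. Also $|a|+|\zeta|\lesssim\mu s$. This improves the conditions on $A$, $\mu$, $a$ and $\zeta$.

**Step 3: pointwise bounds.** We claim that
$$|h|\lesssim\mu s/d\quad\text{on }\overline{\mathcal B}. \tag{4.5}$$
At $s_0$ this bound holds on the whole ball $|X-p|\le\frac54$. On that ball, (2.3), (2.6), (2.10) and (R) give
$$|h_s-\Delta h-b\cdot\nabla h|\lesssim d^{-2}|h|+\mu d^{-3}+Dd^{-2}.$$

Fix $(\bar X,\bar s)$ with $\bar X\in\overline{\mathcal B}$. Let $\ell=d(\bar X,\bar s)/10$ and $I=[\bar s-\ell^2,\bar s]\cap[s_0,\infty)$. By (4.2), $\int_ID\lesssim\ell\mu\sqrt s$. So (2.6) shows that $d\asymp\ell$ on $B_\ell(\bar X)\times I$.

Subtract from $|h|$ the time integral of the source and, if $s_0\in I$, its initial supremum. The local maximum estimate for subsolutions [12], at scale $\ell$, then gives
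$$|h(\bar X,\bar s)|\lesssim\ell^{-2}\sup_I|h|_{L^2(B_\ell(\bar X))}+\int_I\big(\mu\ell^{-3}+D\ell^{-2}\big)+\mathbf 1_{\{s_0\in I\}}\sup_{B_\ell(\bar X)}|h(s_0)| .$$
Each term is $O(\mu s/\ell)$. For the first, use $\|h/d\|\lesssim\|h\|_*\lesssim\mu s$. This proves (4.5).

On the boundary of the tube $W=0$, so $|u|\lesssim e^{s/2}\mu s\lesssim s^{1-\sigma}=o(1)$ there. Outside the tube, $u_0=o(1)$ and $|u^3|\le8$. Moreover $u$ vanishes on $\partial\Omega$, or at infinity. The maximum principle gives
$$|u|\le o(1)+8T\le1\quad\text{outside the tube}. \tag{4.6}$$
Since $\mu s/d\lesssim s\sqrt{\mu V}$, the bounds (4.5) and (4.6) imply $|\varepsilon|\le o(1)(1+V)$ everywhere.

If $s_1<\infty$, then $u$ is bounded up to that time, so $u$ and the decomposition extend beyond it. All conditions but one have been improved. Therefore
$$s_1<\infty\quad\Longrightarrow\quad\max_j|q_j(s_1)|=3. \tag{4.7}$$

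**Step 4: choice of $\tau$.** Put
$$\tilde q_0=s^{1/4}(P-A),\qquad\tilde q_j=\frac{\zeta_j+c_0^{-1}(\varepsilon,\Psi_j)}{\mu_*\sqrt s}\ \ (1\le j\le4),\qquad\tilde q_5=q_5 .$$
By (2.7), (4.2) and (4.3), $\tilde q_j=q_j+o(1)$. Lemma 3, together with (2.4), (4.3) and (4.4), gives
$$\tilde q_j'=\ell_j\big(\tilde q_j+o(1)\big)+O(s^{1/4}g),\qquad(\ell_0,\dots,\ell_5)=\big(\tfrac54,\tfrac32,1,1,1,\nu\mu^{-2}\big).$$
For $1\le j\le4$ we used $R\lesssim\mu+\mu g$. For $j=5$ we used the bound on $R$ in (4.3).

By (4.3), on any interval where $\pm\tilde q_j\ge\frac12$, the function $\pm\tilde q_j$ decreases by at most $o(1)$. Hence, once $\pm q_j>1$, it remains positive up to $s_1$. So for each $j$ the two sets
$$O_j^\pm=\{\tau\in K:\ \pm q_j(s)>1\text{ for some }s\in[s_0,s_1(\tau))\}$$
are disjoint. They are relatively open, by continuous dependence and because the inequalities defining $s_1$ are strict. By Step 1, $O_j^\pm$ contains the face $\tau_j=\pm2$.

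The continuous function
$$\Phi_j(\tau)=\operatorname{dist}(\tau,K\setminus O_j^+)-\operatorname{dist}(\tau,K\setminus O_j^-)$$
is positive exactly on $O_j^+$ and negative exactly on $O_j^-$. In particular it has opposite signs on the two faces $\tau_j=\pm2$. By the Poincaré–Miranda theorem, the six functions $\Phi_j$ have a common zero $\tau$. For this $\tau$, all $|q_j|\le1$ on $[s_0,s_1)$. By (4.7), $s_1=\infty$.

**Step 5: conclusion.** By (4.4), $A$ converges as $s\to\infty$ to a limit $\kappa$ close to $1$. Since $|B-A|\le s^{-1/4}$, also $B\to\kappa$. Thus
$$\lambda=e^{-s/2}\mu,\qquad\xi=e^{-s/2}(p+\zeta)$$
satisfy (1.2), and $U_{\lambda,\xi}=e^{s/2}V$.

In the tube, (4.5) and $|V-W|\lesssim\mu$ give
$$|u-U_{\lambda,\xi}|\lesssim e^{s/2}\mu s/d\lesssim s^{1-\sigma/2}U_{\lambda,\xi}^{1/2}\le s^{2-\sigma}U_{\lambda,\xi}+1 .$$
Outside the tube both $u$ and $U_{\lambda,\xi}$ are bounded. This proves (1.3).

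If $\Omega$ is even in each $z_i$, restrict to $\tau_2=\tau_3=\tau_4=0$. By uniqueness, $u$ is even and $\zeta_2=\zeta_3=\zeta_4=0$. Step 4 then applies to the remaining three parameters. ∎

## 5. Proof of Theorem B

Use the given $\kappa$ and $\sigma$ in $\mu_*$. In this section $o(1)$ refers to $s\to\infty$, and constants may depend on $u$.

**Step 1: the decomposition.** Put $\mu=e^{s/2}\lambda$ and $p+\zeta=e^{s/2}\xi$. By (1.4),
$$|w-V|\le o(1)(1+V). \tag{5.1}$$
By the implicit function theorem, we can change $\mu$ and $\zeta$ by $o(\mu)$ so that (2.5) holds. This preserves (1.2) and (5.1). The new parameters are locally unique, hence $C^1$. We have $B\to1$ and $\zeta_1\to0$.

By (5.1), $|w|^3\le o(1)|w|+CV^3$. Since $m\le m(p)$, Kato's inequality gives
$$\frac d{ds}\langle|w|,1\rangle\le\big(-\tfrac12+o(1)\big)\langle|w|,1\rangle+C\mu .$$
Hence
$$|a|\le e^{-s/2+o(s)},\qquad|\varepsilon|\le o(1)(1+V),\qquad\beta=o(1). \tag{5.2}$$
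So (R) holds at every large time at which $|\zeta|<\eta$.

**Step 2: $\zeta\to0$.** This needs proof because we assumed only that $\xi_z\to0$.

For small $\hat z\in\mathbb R^3$ let $\hat w(y,s)=w(y+e^{s/2}(0,\hat z),s)$. This is the self-similar transform of $\omega u$ centred at $(0,\hat z)$. Equation (2.3) and Step 1 hold for $\hat w$, uniformly in $\hat z$, and
$$\frac d{ds}E(\hat w)\le-\tfrac12\|\hat w_s\|^2+\tfrac12e^{-2s}. \tag{5.3}$$

Given a large time $\hat s$, take $\hat z=\xi_z(T-e^{-\hat s})$. At time $\hat s$, the parameter $\zeta$ of $\hat w$ is $o(1)$. So (3.3) gives $E(\hat w(\hat s))\ge E_0m(p)-o(1)$. Integrate (5.3) from a fixed $s$ to $\hat s$, and let $\hat s\to\infty$. Then $\hat z\to0$, and we obtain
$$E(w(s))\ge E_0m(p)-e^{-2s}. \tag{5.4}$$
By (5.2), (5.4), and (5.3) with $\hat z=0$, we have $\int^\infty D^2<\infty$.

Pairing (2.3) with $w$ gives
$$\tfrac14\langle w^4,1\rangle=E(w)+\tfrac12\langle w_s-f,w\rangle .$$
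By (5.1), the left side is $E_0m(p+\zeta)+o(1)$, and $\|w\|=o(1)$. Along times at which $D\le1$, (5.4) therefore forces $m(p+\zeta)\to m(p)$, that is, $\zeta\to0$.

Every late unit interval contains such a time. Moreover $|\zeta'|\lesssim D$ while $|\zeta|<\eta$, and $\int_s^{s+2}D\to0$. Hence $\zeta\to0$, and Section 3 applies on a half-line $[s_0,\infty)$.

**Step 3: the dissipation.** By (5.4), $\liminf\mathcal E\ge0$. The two inequalities in (3.4) then give
$$\int_s^\infty D^2\lesssim e^{-3s/2}+\int_{s_0}^se^{-\frac32(s-s')}S(s')\,ds'+\int_s^\infty S(s')\,ds'. \tag{5.5}$$
By (5.2), $S\le e^{-s+o(s)}$. So (5.5) shows that $g$ is integrable.

Equation (3.5) gives $|A'|\lesssim(1+|A|)/s+g$. Put $\Lambda=1+|A|$. It follows that
$$\Lambda(s')\lesssim\Lambda(s)e^{|s-s'|/8},\qquad\sup_{[s,s+1]}|A-A(s)|=o(\Lambda(s)).$$
Since $S\asymp\mu_*^2s\Lambda$, we get $S(s')\lesssim S(s)e^{s-s'+|s-s'|/4}$. Inserting this in (5.5) gives $\int_s^\infty D^2\lesssim S(s)$. By Lemma 1 and $\zeta\to0$,
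$$\int_s^{s+1}\mathfrak e=o(\Lambda(s)).$$

**Step 4: the exponent.** Fix $\vartheta\in C_c^\infty(0,1)$ with $\int\vartheta=1$. Multiply (3.6) by $\vartheta(\cdot-s)$ and integrate by parts. Since $P=1+o(1)+O(\mathfrak e)$, the left side is $o(\Lambda(s))$. The right side is $\frac54(1-A(s))+o(\Lambda(s))$. Thus $A-1=o(1+|A|)$, which means that $A\to1$.

Now integrate (3.5) over $[s,2s]$ and let $s\to\infty$. This gives
$$0=\big(\sigma-1-\tfrac45\Theta\big)\log2,$$
so $\sigma=\sigma_n$. Finally, $A\to1$ implies $\langle w,1\rangle=a<0$ for large $s$. Hence $u$ takes negative values at all times near $T$. ∎

## References

1. M. del Pino, C.-C. Lai, M. Musso, J. Wei, Y. Zhou, *New type II finite time blow-up for the energy supercritical heat equation*, arXiv:2006.00716.
2. M. del Pino, M. Musso, J. Wei, Y. Zhou, *Collapsing-tube type II blow-up for the energy-supercritical heat equation*, arXiv:2607.16733.
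3. S. Filippas, M. A. Herrero, J. J. L. Velázquez, *Fast blow-up mechanisms for sign-changing solutions of a semilinear parabolic equation with critical nonlinearity*, Proc. R. Soc. Lond. A 456 (2000).
4. R. Schweyer, *Type II blow-up for the four dimensional energy critical semi linear heat equation*, J. Funct. Anal. 263 (2012).
5. M. del Pino, M. Musso, J. Wei, Y. Zhou, *Type II finite time blow-up for the energy critical heat equation in $\mathbb R^4$*, Discrete Contin. Dyn. Syst. 40 (2020).
6. M. del Pino, M. Musso, J. Wei, *Geometry driven type II higher dimensional blow-up for the critical heat equation*, arXiv:1710.11461.
7. Y. Giga, R. V. Kohn, *Asymptotically self-similar blow-up of semilinear heat equations*, Comm. Pure Appl. Math. 38 (1985).
8. F. Merle, H. Zaag, *Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$*, Duke Math. J. 86 (1997).
9. A. Malchiodi, M. Rupflin, B. Sharp, *Łojasiewicz inequalities near simple bubble trees*, arXiv:2007.07017.
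10. G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991).
11. A. Stone, *A density function and the structure of singularities of the mean curvature flow*, Calc. Var. Partial Differential Equations 2 (1994).
12. G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
13. C. Collot, F. Merle, P. Raphaël, *On strongly anisotropic type II blow up*, arXiv:1709.04941.
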